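\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Raise}{\textnormal{\textsc{Raise}}}

\title{Guess and Check:\\ Least Fixed Points for Strategy Iteration with Universal Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Koh and Loho showed that strategy iteration for parity games can be run with labels from a universal tree.
Their main theorem computes the least fixed point of a 1-player game efficiently whenever the subtrees of each height are covered by few chains under embedding.

We give a short proof of this theorem.
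We guess labels for the nodes of even priority and check the guesses with $n$ rounds of Bellman--Ford.
Guesses that pass the check together bound the fixed point from above, and a guess that is needed never fails.
An iteration takes $O(mn^2\log n\log d)$ time with the tree of Jurdzi\'nski and Lazi\'c, as before.
With the Strahler universal tree of Daviaud et al.\ it takes $O(mn^2\log^2 n\log d)$ time, which saves a factor of $\log n$.
\end{abstract}

\section{Introduction}

A \emph{parity game} is played by Even and Odd on a directed graph $G=(V,E)$ with $n$ nodes, $m$ arcs and no sinks.
Each node $v$ belongs to one of the players and has a \emph{priority} $\pi(v)\in\{1,\dots,d\}$.
A token travels forever along the arcs, each arc being chosen by the owner of its tail.
Even wins when the largest priority seen infinitely often is even.

Calude et al.~\cite{CJKLS17} gave the first quasi-polynomial algorithm for deciding the winner, and Czerwi\'nski et al.~\cite{CDFJLP19} traced it and its early successors to \emph{universal trees}.
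Recent preprints obtain polynomial bounds of high degree by other means; see \cite{Com26} and the references there.
Our subject is a subroutine of the tree-based approach.

\paragraph{Value iteration}
The progress measure algorithm \cite{Jur00,JL17} labels the nodes by leaves of a universal tree $T$ and raises one label at a time until it reaches a fixed point.
A label may have to pass through much of the tree, even when only one player has any choices.

\paragraph{Strategy iteration}
Koh and Loho \cite{KL25} take larger steps.
They fix a strategy for Odd, move directly to the least fixed point $\mu^*$ of the remaining 1-player game above the current labeling, and then let Odd switch.
The difficulty is to compute $\mu^*$.
Suppose that the subtrees of $T$ of height $j$ are covered by a family $\C_j$ of chains $\C_j^k$ under embedding.
Their main theorem \cite[Section~5.3]{KL25} computes $\mu^*$ in time
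\begin{equation}\label{eq:KL}
O\Bigl(mn^2\gamma\cdot\max_{j,k}|\C_j|\min\{|\C_j^k|,\,n\log|\C_j^k|\}+n\rho\cdot\max_j|\C_j|\Bigr),
\end{equation}
where $\gamma$ and $\rho$ are the costs of two primitives for navigating $T$.
With further arguments for each tree, they obtain $O(mn^2\log n\log d)$ for the succinct universal tree \cite{JL17} and $O(mn^2\log^3n\log d)$ for the Strahler universal tree \cite{DJT20}.

\paragraph{Our contribution}
We derive these results from three short lemmas.
\begin{itemize}
\item For an arbitrary tree, we prove \eqref{eq:KL} with the minimum replaced by $\log(1+|\C_j^k|)$ (Theorem~\ref{thm:search}).
\item For the succinct universal tree, we prove the bound $O(mn^2\log n\log d)$ (Theorem~\ref{thm:trees}).
\item For the Strahler universal tree, the same argument gives $O(mn^2\log^2n\log d)$ (Theorem~\ref{thm:trees}).
\end{itemize}
The only outside fact behind these bounds is the known value of $\gamma$ for the two trees.

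\subsection{Checking Guesses with Bellman--Ford}

The labeling $\mu^*$ is determined by its values at the highest-priority nodes of certain cycles.
Koh and Loho estimate these values by solving minimum bottleneck cycle problems in an auxiliary digraph, whose arc costs come from further fixed point computations.
They then prove that Bellman--Ford converges from the estimates.

We need neither step.
We run Bellman--Ford for $n$ rounds from a set of guessed labels, and ask whether each guessed node receives a label no larger than its guess.
If all of them do, the result bounds $\mu^*$ from above.
A guess placed in a subtree that has room for a cycle through its node always passes.
Hence a binary search along each chain finds the right guess for a node.
Alternatively, we can move all guesses together from wide subtrees to narrow ones, and discard a node once its guess fails.
This takes $n+\ell$ runs for chains of length $\ell$, and replaces the self-similarity argument that \cite{KL25} uses for the succinct tree.

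The framework, the chain covers, the primitive \Raise{} and the idea of approaching $\mu^*$ from above are due to Koh and Loho.
Lemma~\ref{lem:cycle} below also condenses an argument of theirs.
Gershuni \cite[Theorem~6.2]{Ger26} shows for general monotone maps that a solution can be rebuilt from its values on tight closed walks, but does not compute those values.
Discarding targets that cannot return to a target is the classical iteration for B\"uchi conditions; see, e.g., \cite{EL86}.

\paragraph{Paper organization}
Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:check} proves the three lemmas.
Section~\ref{sec:algo} gives the two algorithms and applies the second to the quasi-polynomial trees.
Koh and Loho also have a separate $O(d(m+n\log n))$ algorithm for perfect trees.
For completeness, Appendix~\ref{app:perfect} derives it from our lemmas.

\section{Preliminaries on Trees and Labelings}\label{sec:prelim}

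We assume that $n\ge2$ and that $d=2h$ is even.
Since $G$ has no sinks, $m\ge n$.

\subsection{Ordered Trees and Covers}

An \emph{ordered tree} is a finite rooted tree in which siblings are linearly ordered and all leaves have the same depth.
The \emph{height} of a vertex is its distance to the leaves below it, and vertices of equal height are compared from left to right.
The \emph{first leaf} of a vertex is the smallest leaf below it.
For trees of equal height, we write $S\sqsubseteq S'$ if some injection from the vertices of $S$ to those of $S'$ preserves heights, parents and order.

Throughout, $T$ is an ordered tree of height $h$.
A \emph{label} is a leaf of $T$ or the symbol $\top$, which is larger than every leaf.
For a leaf $\xi$ and a priority $p$, let $\xi|_p$ be the ancestor of $\xi$ at height $\lfloor p/2\rfloor$.
For leaves $\xi$ and $\eta$, define
\[
\xi\succeq_p\eta\quad\Longleftrightarrow\quad
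\begin{cases}
\xi|_p\ge\eta|_p&\text{if $p$ is even,}\\
\xi|_p>\eta|_p&\text{if $p$ is odd.}
\end{cases}
\]
Embeddings preserve these relations.
Let $f_p(\eta)$ be the smallest leaf $\xi$ with $\xi\succeq_p\eta$, or $\top$ if there is none, and put $f_p(\top)=\top$.
The map $f_p$ is monotone, and $\xi\succeq_p\eta$ holds exactly when $\xi\ge f_p(\eta)$.
Note that $f_{2j}(\eta)$ is the first leaf of $\eta|_{2j}$.

\begin{defi}
A \emph{cover} of $T$ provides, for each $1\le j\le h$, a family $\C_j=(\C_j^0,\C_j^1,\dots)$ of chains
\[\C_j^k=\bigl(T^k_{0,j}\sqsubseteq T^k_{1,j}\sqsubseteq\cdots\bigr)\]
of trees of height $j$.
It also gives each vertex of height $j$ at least one \emph{type} $(k,i)$ such that the subtree at that vertex is isomorphic to $T^k_{i,j}$.
We write $K=\max_j|\C_j|$ and $\ell=\max_{j,k}|\C_j^k|$.
\end{defi}

The covers of \cite{KL25} are the case in which each vertex has every type that matches its subtree.
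We access the trees through the same two primitives as that paper.
\begin{itemize}
\item Evaluating $f_p$, or comparing two labels, takes time $\gamma$. For Theorem~\ref{thm:search}, as for \eqref{eq:KL}, this also applies within the trees of the cover.
\item $\Raise(\xi,i,j,k)$ takes time $\rho$. It considers the vertices of height $j$ that have a type $(k,i')$ with $i'\ge i$. Among their first leaves it returns the smallest one that is at least $\xi$, or $\top$ if there is none.
\end{itemize}

\subsection{The Least Fixed Point of a 1-Player Game}

A \emph{labeling} $\nu$ assigns a label to each node.
Labelings are compared pointwise.
An arc $vw$ is \emph{violated}, \emph{tight} or \emph{loose} according as $\nu(v)$ is smaller than, equal to or larger than $f_{\pi(v)}(\nu(w))$.
The labeling is \emph{feasible} if every node of Even has a non-violated outgoing arc and no node of Odd has a violated one.

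A \emph{strategy} $\tau$ for Odd keeps one outgoing arc at each of Odd's nodes, and leaves a graph $G_\tau=(V,E_\tau)$.
Define the operator
\[F\nu(v)=\min_{vw\in E_\tau}f_{\pi(v)}(\nu(w)).\]
Since labels are totally ordered and each $f_p$ is monotone, $F$ is monotone and commutes with pointwise minima.
A labeling $\nu$ is feasible in $G_\tau$ exactly when $F\nu\le\nu$.
It has no loose arcs in $G_\tau$ exactly when $\nu\le F\nu$.

We are given $\tau$ and a labeling $\mu$ with no loose arcs in $G_\tau$.
The sequence $\mu\le F\mu\le F^2\mu\le\cdots$ stabilizes at a labeling $\mu^*=F\mu^*$.
Every feasible $\nu\ge\mu$ satisfies $F^r\mu\le F^r\nu\le\nu$ for all $r$.
So $\mu^*$ is the least labeling that is at least $\mu$ and feasible in $G_\tau$.
Our task is to compute it.

\subsection{Strategy Iteration}

The algorithm of \cite{KL25} starts with any $\tau$ and with the smallest leaf at every node.
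In each iteration it replaces $\mu$ by $\mu^*$, and then switches one or more nodes of Odd to violated arcs.
It stops when Odd has no such arc.
Our hypothesis on $\mu$ holds initially.
It also holds after a switch, because the old arcs are not loose and the new ones are violated.

Each switch forces $\mu$ to increase.
Moreover, $\mu$ never exceeds a labeling that is feasible in $G$, since such a labeling is feasible in every $G_\tau$.
The algorithm therefore ends with the least feasible labeling of $G$.
If $T$ is \emph{universal}, meaning that every tree of height $h$ with at most $n$ leaves embeds into it, then Even wins exactly from the nodes not labeled $\top$ \cite{Jur00,JL17}.

\section{Checking a Guess}\label{sec:check}

From now on $\tau$ and $\mu$ are fixed, and all walks lie in $G_\tau$.
For a labeling $\lambda$, let
\[B\lambda=\min\{F\lambda,F^2\lambda,\dots,F^n\lambda\}.\]
This is a run of Bellman--Ford with $n$ rounds, and takes $O(mn\gamma)$ time.
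The check is whether $B\lambda\le\lambda$.

\begin{lem}\label{lem:sound}
If $\lambda\ge\mu$ and $B\lambda\le\lambda$, then $B\lambda\ge\mu^*$.
\end{lem}

\begin{proof}
Let $\nu=\min\{\lambda,F\lambda,\dots,F^{n-1}\lambda\}$.
Then $F\nu=B\lambda\le\nu$, so $\nu$ is feasible.
Also $\nu\ge\mu$, because $F^r\lambda\ge F^r\mu\ge\mu$ for all $r$.
Hence $\nu\ge\mu^*$, and $B\lambda=F\nu\ge F\mu^*=\mu^*$.
\end{proof}

A \emph{labeled walk} is a walk $v_0,\dots,v_r$ with $1\le r\le n$, together with leaves $\xi_0,\dots,\xi_r$ such that $\xi_s\succeq_{\pi(v_s)}\xi_{s+1}$ for all $s<r$.
Unfolding the definition of $F^r$ gives
\begin{equation}\label{eq:walk}
B\lambda(v)=\min\{\xi_0:\text{ labeled walks with $v_0=v$ and $\xi_r\ge\lambda(v_r)$}\},
\end{equation}
where an empty minimum is $\top$.

\begin{defi}
A node $w$ of even priority $2j$ \emph{fits} in a tree $S$ of height $j$ if there is a walk from $w$ to $w$, with no priority above $2j$, that can be made into a labeled walk using leaves of $S$.
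We say that $w$ \emph{fits at} $(k,i)$ if it fits in $T^k_{i,j}$.
The corresponding \emph{guess} for $w$ is
\[R^k_i(w)=\Raise(\mu(w),i,j,k).\]
\end{defi}

If $w$ fits in $S$ and $S\sqsubseteq S'$, then $w$ fits in $S'$.
The guess $R^k_i(w)$ is at least $\mu(w)$ and is nondecreasing in $i$.
The next lemma says that a fitting guess passes the check, whatever the other nodes have guessed.

\begin{lem}\label{lem:pass}
If $w$ fits at $(k,i)$ and $\lambda(w)=R^k_{i'}(w)$ for some $i'\ge i$, then $B\lambda(w)\le\lambda(w)$.
\end{lem}

\begin{proof}
Let $\pi(w)=2j$, and assume that $\lambda(w)\ne\top$.
Then $\lambda(w)$ is the first leaf of a subtree $S\sqsupseteq T^k_{i,j}$ of height $j$, and $w$ fits in $S$.
In a labeled walk witnessing this, replace both end labels by $\lambda(w)$.
The first step remains valid because $\succeq_{2j}$ holds between any two leaves of $S$.
The last step remains valid because the last label has not increased.
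Now apply \eqref{eq:walk}.
\end{proof}

Conversely, every value of $\mu^*$ other than $\top$ is reached from some fitting guess.

\begin{lem}\label{lem:cycle}
Suppose that $\mu^*(v)\neq\top$.
Then there is a walk from $v$ to some node $w$, consisting of between $1$ and $n$ arcs that are tight for $\mu^*$, and a pair $(k,i)$ such that $w$ fits at $(k,i)$ and $R^k_i(w)\le\mu^*(w)$.
In particular, $\lambda(w)\le R^k_i(w)$ implies $B\lambda(v)\le\mu^*(v)$.
\end{lem}

\begin{proof}
Since $\mu^*=F\mu^*$, every node has a tight outgoing arc.
Follow such arcs from $v$ until a node repeats.
This takes at most $n$ steps, never meets the label $\top$, and closes a cycle $C$.
Let $w$ be a node of highest priority $p$ on $C$, and cut the walk at its last visit to $w$.

The ancestor $\mu^*(\cdot)|_p$ does not increase along any arc of $C$, so it is the same vertex $x$ throughout $C$.
If $p$ were odd, it would decrease along the arc leaving $w$.
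Hence $p$ is even, and $C$ with the labels $\mu^*$ shows that $w$ fits in the subtree at $x$.
Let $(k,i)$ be a type of $x$.
As the arc leaving $w$ is tight, $\mu^*(w)$ is the first leaf of $x$.
Together with $\mu^*(w)\ge\mu(w)$, this gives $R^k_i(w)\le\mu^*(w)$.
The last claim is \eqref{eq:walk} applied to the tight walk with the labels $\mu^*$.
\end{proof}

\section{Computing the Least Fixed Point}\label{sec:algo}

\subsection{Binary Search for Arbitrary Trees}

Algorithm~\ref{alg:search} gives each node its smallest fitting guess.

\begin{algorithm}[htbp]
\caption{Binary search}\label{alg:search}
\begin{algorithmic}[1]
\State $\lambda(v)\gets\top$ for all $v\in V$
\ForAll{nodes $w$ of even priority and $0\le k<|\C_{\pi(w)/2}|$}
  \State find the least $i$ such that $w$ fits at $(k,i)$ \Comment{binary search}
  \If{such an $i$ exists} $\lambda(w)\gets\min\{\lambda(w),R^k_i(w)\}$
  \EndIf
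\EndFor
\State \Return $B\lambda$
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:search}
For every tree $T$ and every cover, Algorithm~\ref{alg:search} returns $\mu^*$ in time
\[O\Bigl(mn^2\gamma\cdot\max_{j,k}|\C_j|\log(1+|\C_j^k|)+nK\rho\Bigr).\]
\end{thm}

\begin{proof}
We have $\lambda\ge\mu$, and $B\lambda\le\lambda$ by Lemma~\ref{lem:pass}.
So $B\lambda\ge\mu^*$ by Lemma~\ref{lem:sound}.
Whenever $w$ fits at $(k,i)$ we have $\lambda(w)\le R^k_i(w)$, so $B\lambda\le\mu^*$ by Lemma~\ref{lem:cycle}.

To test whether $w$ fits in a tree $S$, keep only the nodes of priority at most $\pi(w)$.
Give $w$ the first leaf of $S$, give the other nodes $\top$, and evaluate $B$ with labels from $S$.
By \eqref{eq:walk}, $w$ fits exactly when the value obtained at $w$ is not $\top$.
Fitting is monotone along a chain.
Hence each pair $(w,k)$ needs $O(\log(1+|\C^k_{\pi(w)/2}|))$ tests, each of cost $O(mn\gamma)$, and at most one call to \Raise.
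\end{proof}

\subsection{Elimination for Short Chains}

When the chains are short, the nodes can share their runs of Bellman--Ford.
Algorithm~\ref{alg:elim} checks the guesses of all nodes at once, directly in $T$.
A guess may now pass with the help of other guesses, which does no harm by Lemma~\ref{lem:sound}.

\begin{algorithm}[htbp]
\caption{Elimination}\label{alg:elim}
\begin{algorithmic}[1]
\State $\nu(v)\gets\top$ for all $v\in V$
\For{$k=0$ \textbf{to} $K-1$}
  \State $A\gets$ the set of nodes of even priority
  \For{$i=\ell-1$ \textbf{down to} $0$}
    \State $\lambda(w)\gets R^k_i(w)$ for $w\in A$, and $\lambda(w)\gets\top$ for $w\notin A$
    \While{some $w\in A$ has $B\lambda(w)>\lambda(w)$}
      \State remove $w$ from $A$ and set $\lambda(w)\gets\top$
    \EndWhile
    \State $\nu\gets\min\{\nu,B\lambda\}$\label{line:record}
  \EndFor
\EndFor
\State \Return $\nu$
\end{algorithmic}
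\end{algorithm}

\begin{thm}\label{thm:elim}
For every tree $T$ and every cover, Algorithm~\ref{alg:elim} returns $\mu^*$ in time
\[O\bigl(K(n+\ell)\,mn\gamma+K\ell n\rho\bigr).\]
\end{thm}

\begin{proof}
On Line~\ref{line:record} we have $\lambda\ge\mu$ and $B\lambda\le\lambda$.
So $\nu\ge\mu^*$ throughout, by Lemma~\ref{lem:sound}.
Now let $\mu^*(v)\ne\top$, and take $w$ and $(k,i)$ from Lemma~\ref{lem:cycle}.
For this $k$, Lemma~\ref{lem:pass} keeps $w$ in $A$ during the rounds $\ell-1,\dots,i$.
Round $i$ therefore ends with $\lambda(w)=R^k_i(w)$, and Line~\ref{line:record} makes $\nu(v)\le\mu^*(v)$.

Each evaluation of $B$ either removes a node or ends a round.
So each $k$ needs at most $n+\ell$ evaluations of $B$ and at most $\ell n$ calls to \Raise.
\end{proof}

\subsection{Application to Succinct and Strahler Universal Trees}

In both trees a vertex is a tuple of binary strings, and a child appends one more string.
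Strings are ordered by $0s<\varepsilon<1s'$, where $\varepsilon$ is the empty string, and by $cs<cs'\iff s<s'$ for a bit $c$.
Let $b=\lfloor\log_2n\rfloor$.
We describe the trees from the root down, giving each vertex a \emph{state} $(k,t)$.
The root has state $(g,b)$.
\begin{itemize}
\item In the \emph{succinct universal tree} \cite{JL17}, we put $g=0$, and $k$ is always $0$.
A vertex may append any string $s$ with $|s|\le t$, which leads to the state $(0,t-|s|)$.
\item In the \emph{$g$-Strahler universal tree} \cite[Definition~19]{DJT20}, we have $1\le g\le\min\{h,b\}$.
A vertex may append only $\varepsilon$ if $k=0$, and only the string $0$ if $k>0$ and $t=0$.
Otherwise it may append any $s$ with $|s|\le t+1$, except that $s$ must begin with $0$ if $k$ equals the height of the vertex.
Appending $\varepsilon$ keeps the state, and appending $s\ne\varepsilon$ leads to $(k-1,t+1-|s|)$.
\end{itemize}
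A leaf has at most $b$ nonempty strings, and is stored by listing them with their positions.
It is known that $f_p$ can be evaluated, and labels compared, in time $\gamma=O(\log n\log d)$ in both trees \cite[Theorem~7]{JL17}, \cite[Lemma~22]{DJT20}.

The subtree at a vertex depends only on its height $j$ and its state $(k,t)$, where $k\le\min\{g,j\}$.
Call it $T^k_{t,j}$.
Increasing $t$ never forbids a string, so $T^k_{t,j}\sqsubseteq T^k_{t+1,j}$ by inclusion.
Using states as types, we get a cover with $K\le g+1$ and $\ell=b+1$.

Theorem~\ref{thm:elim} can afford a slow implementation of \Raise, so a plain search will do in place of the case analyses in \cite{KL25}.

\begin{lem}\label{lem:raise}
In both trees, $\Raise(\xi,i,j,k)$ can be computed in time $\rho=O(n\log^2n\log d)$.
\end{lem}

\begin{proof}
Assume that $\xi\ne\top$ and $k\le\min\{g,j\}$, as otherwise the answer is $\top$.
A \emph{target} is a vertex of height $j$ with a state $(k,t)$ where $t\ge i$.
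A vertex is \emph{live} if its subtree contains a target.
A vertex of height $a\ge j$ and state $(k',t)$ is live exactly when
\begin{equation}\label{eq:live}
t\ge i\qquad\text{and}\qquad
\begin{cases}
0\le k'-k\le a-j&\text{if }t>0,\\
k=\max\{0,\,k'-(a-j)\}&\text{if }t=0.
\end{cases}
\end{equation}
Indeed, for $t=0$ the descent is forced.
For $t>0$ the conditions are necessary, since $t$ never grows and each step lowers $k'$ by zero or one.
They are sufficient, since we can append the string $0$ exactly $k'-k$ times and then only $\varepsilon$.
A vertex has $O(n)$ children, so we can examine all of them in $O(n\log n\log d)$ time.

If $\xi$ is the first leaf of a target, return it.
Otherwise we need the first target to the right of $\xi|_{2j}$.
Climb from $\xi|_{2j}$ to the lowest ancestor with a live child to the right of the path to $\xi$, and return $\top$ if there is none.
Move to the first such child, and descend through first live children to a target.
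Return its first leaf, which is obtained by appending the longest permitted string of zeros at each step until that string is $\varepsilon$.

It remains to skip long runs of $\varepsilon$.
At heights above $j+g$, the permitted strings and the condition \eqref{eq:live} for the children depend only on the state, and appending $\varepsilon$ keeps the state.
So in this range the climb need only examine the lowest vertex of each run of $\varepsilon$ in $\xi$.
Likewise, once the descent chooses $\varepsilon$, it does so down to height $j+g$.
Since $g\le b$ and a leaf has at most $b$ nonempty strings, we examine the children of $O(\log n)$ vertices in all.
\end{proof}

\begin{thm}\label{thm:trees}
Algorithm~\ref{alg:elim} computes $\mu^*$ in $O(mn^2\log n\log d)$ time for the succinct universal tree.
For the $g$-Strahler universal tree it takes $O(mn^2g\log n\log d)$ time, which is $O(mn^2\log^2n\log d)$.
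\end{thm}

\begin{proof}
With $\ell=b+1$ and the above values of $\gamma$ and $\rho$, Theorem~\ref{thm:elim} gives the bound
\[O\bigl(Kmn^2\log n\log d+Kn^2\log^3n\log d\bigr).\]
The first term dominates because $m\ge n$.
Finally, $K=1$ for the succinct tree, and $K\le g+1\le b+1$ for the Strahler tree.
\end{proof}

\appendix

\section{Perfect Universal Trees}\label{app:perfect}

Let $T$ be the perfect $n$-ary tree, whose leaves are the tuples $(\xi_h,\dots,\xi_1)\in\{0,\dots,n-1\}^h$.
It has a cover with $K=\ell=1$, and $\gamma,\rho=O(d)$.
The algorithm below, including its keys, is that of \cite[Section~4]{KL25}.

\begin{thm}
For the perfect $n$-ary tree, $\mu^*$ can be computed in $O(d(m+n\log n))$ time.
\end{thm}

\begin{proof}
A \emph{base node} is a node of even priority that lies on a cycle with no higher priority.
Every node that fits is a base node.
Conversely, a base node fits: go backwards around its cycle, starting from the zero tuple and applying the maps $f_p$.
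At most $n-1$ steps have odd priority, and each adds one to a single coordinate, so no coordinate overflows.
Hence the labeling $\lambda$ of Algorithm~\ref{alg:search} is $R^0_0$ on the base nodes and $\top$ elsewhere, and $\mu^*=B\lambda\le\lambda$.
At a base node $w$, the label $\mu^*(w)\ge\mu(w)$ is a value of $f_{\pi(w)}$.
So it is $\top$ or the first leaf of a vertex of height $\pi(w)/2$, and therefore $\mu^*(w)=\lambda(w)$.

Obtain $H$ from $G_\tau$ by deleting the arcs that leave base nodes.
No cycle of $H$ has an even highest priority.
For even $p$, restrict $H$ to the nodes of priority at most $p$, and number the strongly connected components $1,2,\dots$ in reverse topological order.
Let $\Phi_p(u)$ be the number of the component of $u$, or $0$ if $\pi(u)>p$.
For an arc $uu'$ of $H$ and an even $p\ge\pi(u)$ we then have $\Phi_p(u)\ge\Phi_p(u')$, strictly if $p=\pi(u)$.
Give a node $u$ with label $\xi$ the lexicographically ordered \emph{key}
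\[\bigl(\Phi_{2h}(u),\xi_h,\Phi_{2h-2}(u),\xi_{h-1},\dots,\Phi_2(u),\xi_1\bigr),\]
or $\infty$ if $\xi=\top$.
The key of a node increases strictly with its label.
Keys also decrease along every tight arc $uu'$ of $H$ whose labels are leaves.
To see this, let $j=\lfloor\pi(u)/2\rfloor$.
If $\pi(u)$ is odd, then $(\xi_h,\dots,\xi_{j+1})$ decreases and none of $\Phi_{2h},\dots,\Phi_{2j+2}$ increases.
If $\pi(u)$ is even, then none of these entries increases and $\Phi_{2j}$ decreases.

Now run Dijkstra's algorithm from $\lambda$.
That is, repeatedly settle an unsettled node $w$ of least key, and for each arc $vw$ of $H$ with $v$ unsettled, lower $\lambda(v)$ to $f_{\pi(v)}(\lambda(w))$ if this is smaller.
Labels never fall below $\mu^*$, since $\mu^*=F\mu^*$.
Consider the first time that a node $v$ with $\lambda(v)>\mu^*(v)$ is selected.
Cut the tight walk of Lemma~\ref{lem:cycle} at its first base node, so that it lies in $H$, and let $u$ be its last unsettled node.
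Either $u$ is that base node or its successor was settled correctly, so $\lambda(u)=\mu^*(u)$.
Then $u$ has a smaller key than $v$, a contradiction.

The base nodes and the functions $\Phi_p$ come from $O(d)$ computations of strongly connected components, each in $O(m)$ time \cite{Tar72}.
With a Fibonacci heap \cite{FT87}, Dijkstra's algorithm takes $O(m+n\log n)$ steps, each of cost $O(d)$.
\end{proof}

\end{document}
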